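# Flux Laws for Phase Separation at a Concentration Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current $j$ through the planar interface at a concentration step is studied in the Lifshitz–Slyozov theory with spatial diffusion. The laws $j\sim t^{-2/3}$ and $j\sim t^{-1/2}$ have so far been explained by scaling arguments. They are proved here without a scaling assumption, for any bounded, compactly supported density of droplet sizes. If $Q$ is the total supersaturation, the transferred mass is always asymptotically at least $Q^{1/2}(3t)^{1/3}$. If the bulk droplets dissolve, $j\simeq Q/\sqrt{\pi t}$. If they keep a finite volume, the lower bound is attained up to a factor of order $(\ln t)^{1/6}$, and the depletion width is $Q^{-1/2}t^{1/3}$ to the same accuracy. In three dimensions the current is then $Q^{1/2}t^{-2/3}$, up to logarithms, at every late time.

---

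A binary mixture quenched far from its critical concentration separates into droplets of the minority phase. At late times the large droplets feed on the small ones, and the mean radius grows as $t^{1/3}$ [1,2]. A flat interface acts in such a system as a droplet of infinite radius. It draws material from its surroundings and clears a depletion zone. This happens at a concentration step, at a wetting layer and at the surface of a sintering body.

Lacasta, Sancho and Yeung [3] integrated the Cahn–Hilliard equation from a step and measured the current through the central interface. They found $j\sim t^{-1/2}$ for a homogeneous bulk and $j\sim t^{-2/3}$ for a bulk containing droplets. To explain the second law they took the bulk chemical potential to decay as $t^{-1/3}$, and assumed that the depletion width $L_D$ grows like the droplet radius. Lifshitz and Slyozov had treated a similar geometry in their theory of sintering [1]. Puri and Binder obtained the $t^{1/3}$ law for a wetting layer, with its square-root dependence on volume fraction, from a flux balance [4]. Screening from a boundary and ripening near a wall were discussed in Refs. [5,6].

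These treatments are approximate or presume scaling, although even spatially uniform solutions need not become self-similar [7]. The rigorous coarsening estimates known to us concern global averages. They are either one-sided [8,9], or two-sided for uniform systems under conditions on the tail of the size distribution [10,11]. They do not control the flux at a boundary.

In this letter we prove both flux laws for the spatially resolved droplet equations, the second up to logarithms. The growth of the droplets and of the depletion zone is derived along the way. We also obtain an explicit lower bound on the transferred mass, which shows that the $t^{-2/3}$ law is the slowest possible mode of transport.

We work in dimension $d=2$ or $3$. As in the analysis of Ref. [3], the central interface is planar and at rest, so it suffices to consider one side, $y>0$. Write the mean concentration as $1-u-\phi$. Here $u(y,t)$ is the supersaturation of the matrix, with chemical potential $\mu=-2u$, and $\phi$ is twice the droplet volume fraction. In scaled units [12] the Lifshitz–Slyozov equations are

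$$R\,\partial_tR=u-\frac1R ,\tag{1}$$

$$\partial_t(u+\phi)=\partial_y^2u,\qquad \phi=\int R^d\,d\nu,\qquad u(0,t)=0 .\tag{2}$$

Equations of this type have been derived by homogenization in the quasi-static limit [13] and studied with time-dependent diffusion [14].

A droplet is labelled by its initial value $\alpha$ of $a=R^2/2$ and is removed when $R$ reaches zero. All integrals over $d\nu=f(\alpha)\,d\alpha$ run over the remaining droplets. The initial state is uniform in $y>0$, with $u=u_0\ge0$. We assume only that $0\le f\le F$ and that the initial radii have a finite maximum $R_0$. The height of the step is fixed by $Q=u_0+\phi_0>0$, which is $1-c_0$ in the notation of Ref. [3]. The current and the transferred mass are

$$j(t)=\partial_yu(0,t),\qquad m(t)=\int_0^tj\,dt' ,$$

and $L_D(t)$ is the distance from the interface to the nearest droplet.

A subscript $b$ denotes the bulk solution, that is, the $y$-independent solution with the same initial state and no interface. It obeys $u_b+\phi_b=Q$. Throughout, $C$ denotes numerical constants that are independent of $Q$ and of the initial state. The time beyond which a late-time statement holds may depend on the initial state.

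Our results are the following.

**(A)** For every initial state, every $\tau>\max(R_0,1/Q)$ and all $t\ge\tau^3/3$,

$$\Big(Q-\frac1\tau\Big)\Big[(3t)^{2/3}-\tau^2\Big]\le m(t)^2\le\frac{4Q^2t}{\pi}.\tag{3}$$

**(B)** If the bulk droplets all vanish in finite time, then

$$j(t)=\frac{Q}{\sqrt{\pi t}}\,[1+o(1)].\tag{4}$$

**(C)** If $\phi_b(t)$ does not tend to zero, then at all late times

$$3^{1/3}-o(1)\le\frac{m(t)}{Q^{1/2}t^{1/3}}\le C(\ln t)^{1/6},\tag{5}$$

$$C^{-1}(\ln t)^{-1/6}\le\frac{L_D(t)}{Q^{-1/2}t^{1/3}}\le C(\ln t)^{1/6},\tag{6}$$

$$j(t)\ge C^{-1}Q^{1/2}t^{-2/3}(\ln t)^{-1/3}.\tag{7}$$

For $d=3$ we also have

$$j(t)\le C\,Q^{1/2}t^{-2/3}(\ln t)^{5/3}.\tag{8}$$

For $d=2$, Eq. (5) gives the corresponding upper bound on the average of $j$ over $[t,2t]$. Case (C) occurs, in particular, whenever the initial free energy density, defined in Eq. (19), is below its droplet-free value $Q^2/2$.

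To derive these results we integrate the supersaturation in time, as Duvaut did for the Stefan problem [15]. Let $P(y,t)=\int_0^tu\,dt'$ and $S(t)=\sup_yP$. We check below that $u\ge0$, so $P\ge0$ and $S$ is nondecreasing. Equation (2) gives

$$\partial_tP-\partial_y^2P=Q-\phi,\qquad P(0,t)=0,\qquad m=\partial_yP(0,t).\tag{9}$$

Comparison with the solution for $\phi=0$ yields

$$P\le Qt,\qquad P\le2Qy\sqrt{t/\pi}.\tag{10}$$

Moreover $\partial_y^2P=u+\phi-Q\ge-Q$. Taylor's formula with steps $\pm h$, where $h=(2S/Q)^{1/2}$, then gives the Landau-type inequality

$$|\partial_yP|\le(2QS)^{1/2}.\tag{11}$$

For $y<h$ the backward step is replaced by $\partial_yP\ge m-Qy\ge-Qh$.

We need three facts about single droplets. First, Eq. (1) reads $\partial_ta=u-1/R$, so that $a=\alpha+P-\int_0^tdt'/R$ and $R^2\le R_0^2+2P$.

Second, consider a droplet present at time $t$, and put $A(t')=\alpha+P(y,t)-\int_0^{t'}dt''/R$ for $t'\le t$. Then $A\ge a>0$, so $dA/dt'\le-(2A)^{-1/2}$, and $(2A)^{3/2}$ decreases at a rate of at least $3$. Therefore

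$$\phi(y,t)=0\quad\text{wherever}\quad R_0^2+2P(y,t)\le(3t)^{2/3}.\tag{12}$$

Third, neighboring sizes separate, a property that also underlies Refs. [7,11]. Differentiating with respect to $\alpha$ gives $\partial a/\partial\alpha=\exp\int_0^tR^{-3}dt'\ge1$. The density of droplets in $a$ thus never exceeds $F$, and by Eq. (10)

$$\int\exp\Big(\int_0^t\frac{dt'}{R^3}\Big)d\nu\le F\,(R_0^2/2+Qt).\tag{13}$$

We next check that the problem has a solution and that it approaches the bulk solution far from the interface. Equation (2) can be written as

$$\partial_tu-\partial_y^2u+\rho u=n,\qquad\rho=d\!\int\! R^{d-2}d\nu,\qquad n=d\!\int\! R^{d-3}d\nu .\tag{14}$$

Let $N=\int d\nu$, with initial value $N_0$. The density bound gives $n\le n_*=3(N_0+F)$, whatever field drives the droplets. Hence $0\le u\le u_0+n_*t$. Computing $\rho$ and $n$ from a trial field with these bounds, and solving Eq. (14), defines a continuous compact map for locally uniform convergence. Schauder's theorem gives a solution. By parabolic regularity, $u$ and $\partial_yu$ are Hölder continuous for $t>0$, uniformly in $y$.

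Now let two fields with values in $[0,U]$ drive the same droplet on $[0,T]$. Let $\delta=|R_1^3-R_2^3|$ and $R_+=\max(R_1,R_2)$. Since $\partial_tR^3=3(uR-1)$,

$$\partial_t\delta\le3R_+|u_1-u_2|+3U\delta/R_+^2 .$$

The integral $\int dt/R_+^2$ is bounded, because $\partial_tR^3\le-3/2$ once $R<1/(2U)$. Gronwall's inequality and $|R_1^d-R_2^d|\le\delta R_+^{d-3}$ give

$$\sup_\alpha\delta+|\phi_1-\phi_2|\le K_T\int_0^t|u_1-u_2|\,dt' ,\tag{15}$$

where $K_T$ depends on $T$ and the data.

The difference $W=P-P_b$ obeys $\partial_tW-\partial_y^2W=\phi_b-\phi$. Multiply this by $\omega\,\partial_tW$, with $\omega=e^{-|y-y_0|}$, and integrate over $y$. The boundary term is $u_bm\,e^{-y_0}$. By Eq. (15), the quantity

$$X=\int_0^t\!\!\int(u-u_b)^2\omega\,dy\,dt'+\int(\partial_yW)^2\omega\,dy$$

satisfies $dX/dt\le K_T(X+e^{-y_0})$, with $X(0)=0$ and a larger $K_T$. Therefore $u$ and all the radii tend to their bulk values as $y\to\infty$, uniformly on $[0,T]$. The same estimate for two solutions, with the supremum taken over $y_0$, gives uniqueness.

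Result (A) now follows from Eq. (12). The upper bound is the slope at $y=0$ of Eq. (10). For the lower bound put

$$q=Q-\frac1\tau,\qquad\beta(t)=\frac{(3t)^{2/3}-\tau^2}{2},\qquad B=\beta-\frac q2\Big(\sqrt{2\beta/q}-y\Big)_+^2 ,$$

where $x_+=\max(x,0)$. The function $B$ vanishes at $y=0$ and at $t=\tau^3/3$. At later times $\partial_tB\le d\beta/dt\le1/\tau$ and $-\partial_y^2B\le q$, so $\partial_tB-\partial_y^2B\le Q$.

Wherever $B>P$ we have $P<\beta$, so there are no droplets and $\partial_tP-\partial_y^2P=Q$. Thus $(B-P)_+$ is a bounded subsolution of the heat equation with zero data, and it vanishes. Comparing slopes at $y=0$ gives $m^2\ge2q\beta$, which is Eq. (3). Letting $t\to\infty$ and then $\tau\to\infty$ gives the lower bound in Eq. (5).

Consider next case (B), and let the largest bulk droplet vanish at time $t_e$. By Eq. (15), the largest radius at time $t_e$ tends to zero as $y\to\infty$. Hence there is a $Y$ such that all droplets in $y>Y$ vanish before $t_e+1$. In $y\le Y$, Eq. (10) gives $P=O(t^{1/2})$, so Eq. (12) removes the droplets there as well.

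After some time $T$, the field therefore obeys the heat equation, and

$$j(t)=\int_0^\infty K(y,t-T)\,u(y,T)\,dy,\qquad K(y,t)=\frac{y\,e^{-y^2/4t}}{2\sqrt\pi\,t^{3/2}} .\tag{16}$$

Since $u(y,T)\to Q$ as $y\to\infty$ and $\int K\,dy=(\pi t)^{-1/2}$, Eq. (4) follows. In the original units this is the diffusive law of Ref. [3].

In case (C) the main task is to bound $S(t)$, since $m^2\le2QS$. We use averages, denoted by a bar, over *windows*, which are intervals $I\subset[0,\infty)$ of length $L$. Call $L$ *admissible* at time $t$ if

$$QL^2/36\ge\max\{S(t),R_0^2\}.$$

It is then admissible at all earlier times. Integrating $\partial_y^2P=u+\phi-Q$ over a window and using Eq. (11), we find for admissible $L$

$$Q/2\le\bar u+\bar\phi\le3Q/2,\qquad R^2\le QL^2/12 .\tag{17}$$

The separation of sizes forces the droplets in each such window to coarsen. Average over the droplets that are present in the window at time $t$. At any earlier time their mean value of $R^d$ is at most $2Q/\bar N$, where $\bar N=\bar N(t)$. By convexity their mean value of $R^{-3}$ is at least $x=(\bar N/2Q)^{3/d}$. Jensen's inequality applied to Eq. (13) then gives

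$$2Q\,x^{d/3}e^{xt}\le F\,(R_0^2/2+Qt).$$

If $x>3\ln t/t$, the left side exceeds $2Qt^2$. This is impossible beyond a time $T_*\ge3$ that does not depend on the window. Hence

$$\bar N\le2Q\,(3\ln t/t)^{d/3}\qquad(t\ge T_*).\tag{18}$$

The free energy density and its dissipation are

$$E=\frac{u^2}2+E_s,\qquad E_s=\frac d{d-1}\int R^{d-1}d\nu,\qquad D=(\partial_yu)^2+d\!\int\! R^{d-2}\Big(u-\frac1R\Big)^2d\nu .\tag{19}$$

Equations (1) and (2) give $\partial_tE+D=\partial_y^2(u^2/2)$. By Hölder's inequality and Eq. (18),

$$\bar E_s\le2\bar N^{1/d}\bar\phi^{\,1-1/d}\le6Q/r(t),\qquad r(t)=(t/\ln t)^{1/3}.\tag{20}$$

The droplets also tie the supersaturation to the free energy. To see this, write

$$u(u+\phi)=u^2+\int R^{d-1}d\nu+\int R^d\Big(u-\frac1R\Big)d\nu ,$$

and integrate over $I$. By Eq. (17) the left side is at least $(QL/2)\min_Iu$. The first two terms on the right contribute at most $2L\bar E$. By the Cauchy–Schwarz inequality and Eq. (17), the last contributes at most $(QL/4)(L\int_ID)^{1/2}$. The oscillation of $u$ on $I$ is at most $(L\int_ID)^{1/2}$. We obtain the screening inequality

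$$\max_Iu\le\frac{4\bar E}Q+2\Big(L\int_ID\,dy\Big)^{1/2}.\tag{21}$$

We first apply these estimates to the bulk. There $dE_b/dt=-D_b$, and Eq. (20) holds by the same argument. So $E_b$ converges, its surface part tends to zero, and $u_b$ has a limit $u_\infty$. In case (C), $u_\infty<Q$. The identity used for Eq. (21) gives

$$u_b\phi_b\le E_{s,b}+[Q(R_0^2+2Qt)D_b]^{1/2}.$$

If $u_\infty>0$, then $tD_b$ is bounded below, which contradicts $\int D_b\,dt<\infty$. Hence $E_b\to0$ in case (C). Note also that $E_b(0)<Q^2/2$ keeps $u_b$ away from $Q$, which is the sufficient condition stated above.

To carry this decay up to the interface we use a weighted energy estimate of the kind customary for extended dissipative systems. Define

$$\chi=e^{-|y-y_0|/5L},\qquad\langle g\rangle=\frac1L\int_0^\infty g\chi\,dy,\qquad\mathcal E(t,L)=\sup_I\bar E .$$

The weight satisfies $\chi''\le\chi/(25L^2)$ as a distribution and varies by less than a factor $5/4$ on a window. For $g\ge0$, $\langle g\rangle$ is at most 12 times the largest window average of $g$. Conversely, $\bar g\le2\langle g\rangle$ on the window centered at $y_0$. Doubling $L$ does not increase $\mathcal E$, and any increase of $L$ raises it by at most a factor 2.

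Let $L$ be admissible at time $t_1$, and let $T_*\le t_0\le t\le t_1$. Squaring Eq. (21) and summing over the windows $I_i=[iL,(i+1)L]$ gives

$$\langle u^2\rangle\le40\,\frac{\mathcal E}{Q^2}\langle E\rangle+10L^2\langle D\rangle .\tag{22}$$

Multiply the energy balance by $\chi$ and integrate by parts twice. The boundary terms vanish because $u(0,t)=0$. The right side is at most $\langle u^2\rangle/(50L^2)$, so Eq. (22) gives

$$\frac{d\langle E\rangle}{dt}+\frac12\langle D\rangle\le\frac{\mathcal E}{Q^2L^2}\langle E\rangle .\tag{23}$$

As long as $\mathcal E\le Q^2/200$, Eq. (22) also implies $\langle E\rangle\le10L^2\langle D\rangle+2\langle E_s\rangle$, and therefore

$$\frac{d\langle E\rangle}{dt}\le-\frac{\langle E\rangle-3\langle E_s\rangle}{25L^2}.$$

Put $\epsilon=\mathcal E(t_0,L)+Q/r(t_0)$. Integrating, using Eq. (20) and taking the supremum over $y_0$, we find

$$\mathcal E(t,L)\le C\Big[\epsilon\,e^{-(t-t_0)/25L^2}+\frac Q{r(t_0)}\Big].\tag{24}$$

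There is a numerical constant $\eta_0$ such that, for $\epsilon\le\eta_0Q^2$, the right side is below $Q^2/200$. Since $\mathcal E$ is continuous in $t$, both Eq. (24) and $\mathcal E\le Q^2/200$ then hold up to $t_1$.

With $\Delta=t_1-t_0$, Eq. (23) now gives $\int\langle D\rangle dt\le C[\epsilon+\Delta\epsilon^2/(Q^2L^2)]$. Integrating Eq. (21) in time and using the Cauchy–Schwarz inequality, we arrive at

$$S(t_1)-S(t_0)\le C\Big[\frac{\Delta\epsilon}Q+L(\Delta\epsilon)^{1/2}\Big].\tag{25}$$

We iterate Eqs. (24) and (25), doubling the window at each step. Let $\eta\le\eta_0$ be a small numerical constant, and set

$$L_k=2^kL_0,\qquad s_k=QL_k^2/36,\qquad\epsilon_k=\mathcal E(T_k,L_k)+Q/r(T_k).$$

Here $T_0\ge T_*$ is chosen below, and $T_{k+1}$ is the time at which $S$ first reaches $s_k$. Equations (3) and (11) give $S(t)\ge t^{2/3}$ at late times. Thus every $T_k$ is finite, and $T_k\le s_k^{3/2}$ for large $k$.

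Choose $T_0$ so large that $E_b(T_0)$ and $Q/r(T_0)$ are much smaller than $\eta Q^2$. Since $E(y,T_0)\to E_b(T_0)$ as $y\to\infty$, we can then choose $L_0$ so large that

$$\epsilon_0\le\eta Q^2,\qquad S(T_0)\le s_0/4,\qquad R_0^2\le s_0 .$$

Suppose that $\epsilon_k\le\eta Q^2$. During $\Delta_k=T_{k+1}-T_k$ the length $L_k$ is admissible, and $S$ grows by at least $3s_k/4$. Equation (25) therefore requires

$$\Delta_k\,\epsilon_k\ge C^{-1}Q\,s_k .\tag{26}$$

In particular $\Delta_k/L_k^2\ge1/(C\eta)$. Fix $\eta$ so small that Eq. (24) gives

$$\epsilon_{k+1}\le\frac{\epsilon_k}{16}+\frac{CQ}{r(T_k)} .\tag{27}$$

By the choice of $T_0$, the right side is again at most $\eta Q^2$. Hence Eqs. (26) and (27) hold for all $k$.

To solve the recursion, put $x_k=(\epsilon_k/Q)(s_k/\ln s_k)^{1/2}$. For large $k$, the inequality $T_k\ge\Delta_{k-1}$ and Eq. (26) give

$$r(T_k)^{-3}=\frac{\ln T_k}{T_k}\le C\,x_{k-1}\Big(\frac{\ln s_k}{s_k}\Big)^{3/2}.$$

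Equation (27) becomes

$$x_{k+1}\le\frac{x_k}8+Cx_{k-1}^{1/3}\le\frac{x_k+x_{k-1}}8+C ,$$

so $x_k$ is eventually bounded by a numerical constant. Equation (26) then gives $T_{k+1}\ge C^{-1}s_k^{3/2}(\ln s_k)^{-1/2}$. For $T_{k+1}\le t\le T_{k+2}$ we have $S(t)\le4s_k$ and $s_k\le Qt$. Therefore, at all late times,

$$S(t)\le\sigma(t)\equiv C\,t^{2/3}(\ln t)^{1/3}.\tag{28}$$

With $m^2\le2QS$, this completes the proof of Eq. (5).

The depletion width follows at once. Fix a late time $t$, write $\sigma=\sigma(t)$, and from now on take $L=12(\sigma/Q)^{1/2}$. At any $t'\in[t/2,t]$ this length is admissible and is at least the $L_k$ in use at that time. So $\mathcal E(t',L)\le Q^2/100$ and $\bar u\le Q/7$. Equation (17) and $R^2\le3\sigma$ then give, in every window,

$$\bar\phi\ge Q/3,\qquad\int_I\rho\,dy\ge\frac{2L\bar\phi}{3\sigma}\ge\frac1L .\tag{29}$$

Hence $L_D\le L$. On the other hand, Eq. (11) gives $P\le(2Q\sigma)^{1/2}y$. By Eq. (12) there are no droplets during $[t/2,t]$ in the region

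$$y<\lambda\equiv t^{2/3}/(8Q\sigma)^{1/2}.$$

This proves Eq. (6). Equations (18) and (29) also show that the mean radius $(\bar\phi/\bar N)^{1/d}$ in every window lies between $r(t)/C$ and $(3\sigma)^{1/2}$. The relation between $L_D$ and $R$ assumed in Ref. [3] thus holds up to logarithms, with a prefactor $Q^{-1/2}$.

It remains to estimate the instantaneous current. Let $Z\ge0$ be bounded, vanish at $y=0$, and satisfy $\partial_tZ-\partial_y^2Z+\rho Z\le g$ on $[t/2,t]$, with $g\ge0$. Put

$$G=(\partial_yZ)^2+\rho Z^2,\qquad g_i=\int_{I_i}g\,dy,\qquad\chi_i=\max_{I_i}\chi .$$

By Eq. (29), $\max_IZ^2\le2L\int_IG\,dy$. It follows that $\langle Z^2\rangle\le3L^2\langle G\rangle$ and $\langle gZ\rangle\le\frac12\langle G\rangle+2\sum_i\chi_ig_i^2$. Multiplying the inequality for $Z$ by $Z\chi$ and integrating gives

$$\frac{d\langle Z^2\rangle}{dt'}\le-\frac{\langle Z^2\rangle}{4L^2}+4\sum_i\chi_ig_i^2 .$$

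For $3t/4\le t'\le t$ we therefore have

$$\langle Z^2\rangle(t')\le e^{-t/16L^2}\langle Z^2\rangle(t/2)+16L^2\sup_{[t/2,t]}\sum_i\chi_ig_i^2 .\tag{30}$$

The exponential factor decays faster than any power of $t$.

For the lower bound let $\kappa=(3\sigma)^{-1/2}$. Every droplet has $1/R\ge\kappa$, so $n\ge\kappa\rho$. By Eq. (14), the function

$$Z=\big[\kappa-\kappa(1-y/L)_+^2-u\big]_+$$

meets the conditions above, with $g=2\kappa/L^2$ on $I_0$ and $g=0$ elsewhere. Center $\chi$ on the window $I_M$. Since $Z\le\kappa$, Eq. (30) gives

$$\langle Z^2\rangle\le\kappa^2\big[o(1)+64e^{-(M-1)/5}\big].$$

For a large numerical constant $M$, the average of $Z$ over $I_M$ is thus at most $\kappa/2$ at time $t-L^2$.

Now $w=\min(u,\kappa)$ equals $\kappa-Z$ on $I_M$. It is a supersolution of the heat equation, because $n-\rho u\ge0$ wherever $u<\kappa$. It also coincides with $u$ near $y=0$. With the kernel of Eq. (16),

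$$j(t)\ge\int_{I_M}K(y,L^2)\,w(y,t-L^2)\,dy\ge\frac{\kappa}{CL}\ge\frac{Q^{1/2}}{C\sigma},$$

which is Eq. (7).

For the upper bound let $d=3$, so that $n=3N$, and take $Z=u$ and $g=n$. Equation (18) gives $g_i\le CQL\ln t/t$. Since $\langle u^2\rangle(t/2)\le CQ^2$, Eq. (30) yields $\overline{u^2}\le C(\sigma\ln t/t)^2$ in every window during $[3t/4,t]$.

In the box $0<y<\lambda$, $t-\lambda^2<t'<t$, there are no droplets, and $u$ solves the heat equation with $u(0,t')=0$. After odd reflection, the interior gradient estimate bounds $j(t)$ by $C/\lambda$ times the root mean square of $u$ over the box. As $\lambda\le L$,

$$j(t)\le\frac C\lambda\Big(\frac L\lambda\Big)^{1/2}\frac{\sigma\ln t}{t}\le C\,Q^{1/2}t^{-2/3}(\ln t)^{5/3}.$$

This is Eq. (8), and the proof of (C) is complete.

These results concern the mean-field equations (1) and (2), which describe dilute droplets next to an interface that stays flat. They are not theorems about the Cahn–Hilliard equation, although one step carries over exactly. For that equation the laterally averaged fields satisfy

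$$\partial_y^2\int_0^t\mu\,dt'=c(y,t)-c(y,0).$$

If $c$ is bounded and $\mu=O(t^{-1/3})$ uniformly in $y$, Landau's inequality gives $m=O(t^{1/3})$, with no assumption on $L_D$.

Within the droplet theory, we do not know whether the logarithms can be removed, and Eq. (8) is proved only for $d=3$. In the threshold case, where $\phi_b\to0$ but some bulk droplets survive forever, we obtain only (A).

In summary, we have derived the two flux laws at a concentration step from the Lifshitz–Slyozov equations without assuming self-similarity. The transferred mass is asymptotically at least $Q^{1/2}(3t)^{1/3}$ for every initial state considered. It reaches the diffusive maximum $2Q\sqrt{t/\pi}$ when the bulk droplets dissolve. When they keep a finite volume, it stays within a factor of order $(\ln t)^{1/6}$ of the lower bound.

---

[1] I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids **19**, 35 (1961).

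[2] C. Wagner, Z. Elektrochem. **65**, 581 (1961).

[3] A. M. Lacasta, J. M. Sancho and C. Yeung, *Phase Separation Dynamics in a Concentration Gradient*, arXiv:cond-mat/9404069. Their $m$ is twice the time integral of $j$.

[4] S. Puri and K. Binder, Phys. Rev. Lett. **86**, 1797 (2001).

[5] C. W. J. Beenakker and J. Ross, J. Chem. Phys. **83**, 4710 (1985).

[6] R. Burghaus, Phys. Rev. E **54**, 6955 (1996).

[7] B. Niethammer and R. L. Pego, J. Stat. Phys. **95**, 867 (1999).

[8] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[9] S. Dai and R. L. Pego, SIAM J. Math. Anal. **37**, 347 (2005).

[10] B. Niethammer and J. J. L. Velázquez, Commun. Partial Differ. Equ. **31**, 1679 (2006).

[11] J. G. Conlon, Arch. Ration. Mech. Anal. **201**, 375 (2011).

[12] In the units of Ref. [3] the surface tension is $\gamma=2\sqrt2/3$. We measure $R$ in units of $\ell=(d-1)\gamma/4$, time in units of $\Lambda\ell^2$, and $y$ in units of $(2\Lambda)^{1/2}\ell$. Here $\Lambda=1$ for $d=3$. For $d=2$, $\Lambda$ is the logarithm of the ratio of screening length to radius, treated as a constant. Geometric factors are absorbed in $\nu$.

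[13] B. Niethammer and F. Otto, Calc. Var. Partial Differ. Equ. **13**, 33 (2001); Commun. Pure Appl. Math. **54**, 361 (2001).

[14] T. Goudon, F. Lagoutière and L. M. Tine, Kinet. Relat. Models **5**, 325 (2012).

[15] G. Duvaut, C. R. Acad. Sci. Paris A **276**, 1461 (1973).
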